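\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{{\bf P}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\ELL}{{\bf L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\qed}{\ \hbox{\rule[0pt]{3pt}{6pt}}\medskip}

\title{On compact quotients of odd dimensional\\ complex analytic Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a group of type $\ELL$ acting on $\P^{2n+1}$, $n\geq 2$, and suppose that one component of the quotient of its set of discontinuity is compact. We show that the set of discontinuity is connected, that the limit set has box dimension less than $4n+2$, and that $\Gamma$ is quasi-isometrically embedded. For even $n$ we show that $\Gamma$ is an Anosov group, which characterizes the compact quotients in these dimensions. Nothing is assumed on the algebraic structure of $\Gamma$. Examples in the last section show that the bound $n\geq2$ is sharp.
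\footnote{keywords: Kleinian group, large domain, limit set, Anosov group, Borsuk--Ulam theorem}
\end{abstract}

\section{Introduction}
For a Kleinian group in $\PGL_2(\C)$, the compactness of one component of the quotient says little about the rest of the sphere. The set of discontinuity may have other components, and the group may have parabolic elements. We shall see that the situation changes in odd dimensions from five on.

Put $m=n+1$. We use the terminology of Kato \cite{Ka}. An $n$-dimensional linear subspace of $\P^{2n+1}$ is an {\em $n$-plane}, and a domain containing one is {\em large}. Let $\Gamma\subset\PGL_{2m}(\C)$ be discrete, and let $\hat g$ be the action of $g$ on $\Lambda^m\C^{2m}$. An $n$-plane is a {\em limit $n$-plane} if its Pl\"ucker vector lies in the image of $\lim\hat g_\nu/\|\hat g_\nu\|$ for some sequence of distinct $g_\nu\in\Gamma$. The union of the limit $n$-planes is $\Lambda(\Gamma)$, and its complement is $\Omega(\Gamma)$. The group is of {\em type $\ELL$} if $\Omega(\Gamma)$ contains a large domain. It then acts properly discontinuously on $\Omega(\Gamma)$, and we put $X(\Gamma)=\Omega(\Gamma)/\Gamma$.

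Theorem 5.5 of \cite{Ka} states that a large domain $\Omega$ which covers a compact manifold is {\em a connected component} of $\Omega(\Gamma)$ for a type $\ELL$ group $\Gamma$ acting cocompactly on $\Omega$. It leaves open what the other components and the group can be. Remark 1 there asks whether every component is large. Our result is the following, in which $\sigma_1(g)\geq\dots\geq\sigma_{2m}(g)$ are the singular values of $g$, and $|g|$ is the word length.

\begin{thm}\label{main}
Let $n\geq2$, and let $\Gamma\subset\PGL_{2n+2}(\C)$ be of type $\ELL$. Suppose that $X(\Gamma)$ has a compact connected component.
\begin{enumerate}
\item[(1)] $\Omega(\Gamma)$ is connected. The upper box dimension of $\Lambda(\Gamma)$ is less than $4n+2$; in particular $\Lambda(\Gamma)$ has measure zero.
\item[(2)] $\Gamma$ is finitely generated. If $j$ is the least positive integer such that $2^j$ does not divide $2m$, there are $C,c>0$ with
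\[ \sigma_{m+j}(g)/\sigma_m(g)\leq Ce^{-c|g|}\quad(g\in\Gamma). \]
In particular $\Gamma$ is quasi-isometrically embedded in $\PGL_{2m}(\C)$.
\item[(3)] If $n$ is even, then $\Gamma$ is word hyperbolic, and there are $C,c>0$ with
\begin{equation}\label{anosov}
\sigma_{m+1}(g)/\sigma_m(g)\leq Ce^{-c|g|}\quad(g\in\Gamma).
\end{equation}
\end{enumerate}
\end{thm}

Thus, for $n\geq2$, the component in Kato's theorem is the whole of $\Omega(\Gamma)$, and it has full measure. Note that $j\leq m$ holds exactly when $n\geq2$.

A finitely generated group satisfying (\ref{anosov}) is called {\em $P_m$-Anosov}; see \cite{KLP2,BPS} for the equivalence with the original definition. Such a group has pairwise disjoint limit $n$-planes, parametrized by its Gromov boundary, and it acts cocompactly on the complement of their union (Guichard--Wienhard \cite{GW}, Kapovich--Leeb--Porti \cite{KLP1}). Hence we have

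\begin{cor}\label{char}
Let $n\geq2$ be even, and let $\Gamma$ be of type $\ELL$. Then $X(\Gamma)$ has a compact component if and only if $\Gamma$ is $P_{n+1}$-Anosov. In this case $X(\Gamma)$ is compact and connected, and the limit $n$-planes are pairwise disjoint.
\end{cor}

Two limitations should be stated. We expect (3) to hold for odd $n\geq3$ also, but have not proved it (Remark \ref{odd}). Secondly, we keep type $\ELL$ as a hypothesis, although it is among the conclusions of \cite[Theorem 5.5]{Ka}. The reason is given in subsection \ref{gap}. Our proofs do not use that theorem.

L\'arusson \cite{La} studied compact quotients under the {\em assumption} that the complement of the domain has small Hausdorff measure. In $\P^3$, Kato \cite{Ka06,Ka10} treated quotients which have a non-constant meromorphic function, and proved density in that case. For homogeneous spaces of reductive groups, Kassel and Tholozan \cite{KT} proved that a proper cocompact action is quasi-isometrically embedded, and that it gives an Anosov representation in corank one. Kassel, Morita and Tholozan \cite{KMT} obtained obstructions to such actions from the homotopy theory of sphere bundles. These works are the closest to ours in spirit, but our domains need not be homogeneous. For conformal groups, the passage from a compact quotient to convex cocompactness was studied by Izeki \cite{Iz}. For topological restrictions on groups already known to be Anosov, see \cite{CT,Ts}.

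The paper is arranged as follows. Section 2 fixes the setting. In section 3 we deduce from Adams' computation of the $K$-theory of real projective spaces a lemma of Borsuk--Ulam type. It shows that the volume of a region in an affine slice is bounded by the volumes of the translates of a fundamental set along its boundary. This gives (1) and (2) in section 4. In section 5 we prove that $\Gamma$ is hyperbolic when $n$ is even. In section 6 a second volume estimate gives (\ref{anosov}). Section 7 contains examples.

\bigskip
\noindent{\bf Notation}
\begin{itemize}
\item $V=\C^{2m}$, with its standard norm, and $\P=\P^{2n+1}$. A subset of $\P$ is identified with its cone in $V\setminus\{0\}$, and an $n$-plane with an $m$-dimensional subspace of $V$.
\item $\theta(x,\ell)=\dist(x,\ell)/\|x\|$ for $x\in V\setminus\{0\}$ and an $n$-plane $\ell$.
\item $\vol$ is Lebesgue measure on the affine subspace of $V$ under consideration.
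\item $C,c$ are positive constants depending only on the data fixed in section 2. They may change from line to line, and $u\asymp v$ means $cv\leq u\leq Cv$.
\end{itemize}

\section{Groups of type $\ELL$}
We represent elements of $\PGL_{2m}(\C)$ by matrices of determinant one. Let $Q$ be the invariant bilinear form on $\Lambda^mV$ given by the wedge product. Two $n$-planes meet if and only if $Q$ vanishes on their Pl\"ucker vectors. Put $r(g)=\sigma_{m+1}(g)/\sigma_m(g)$. The three largest singular values $\hs_1,\hs_2,\hs_3$ of $\hat g$ satisfy
\begin{equation}\label{sv}
\hs_1=\sigma_1\cdots\sigma_m,\qquad \frac{\hs_2}{\hs_1}=r,\qquad
\frac{\hs_3}{\hs_1}=\max\left\{\frac{\sigma_{m+2}}{\sigma_m},\frac{\sigma_{m+1}}{\sigma_{m-1}}\right\}.
\end{equation}
Since $\sigma_i(g^{-1})=\sigma_{2m+1-i}(g)^{-1}$, both $\hs_1$ and $r$ are unchanged by inversion. We need the following from \cite[sections 3 and 4]{Ka}.

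\begin{prop}\label{kato}
Let $\Gamma$ be of type $\ELL$. Then $\Lambda(\Gamma)$ is closed and invariant, and $\Gamma$ acts properly discontinuously on $\Omega(\Gamma)$. Every sequence of distinct elements has a subsequence $\{g_\nu\}$, and limit $n$-planes $\ell_\pm$ with Pl\"ucker vectors $\omega_\pm$, such that
\begin{enumerate}
\item[(i)] $g_\nu$ converges to $\ell_+$ uniformly on compact subsets of $\P\setminus\ell_-$;
\item[(ii)] $\hat g_\nu/\hs_1(g_\nu)$ converges to the map $u\mapsto Q(\omega_-,u)\,\omega_+$.
\end{enumerate}
In particular $r(g)\to0$ as $g$ leaves finite subsets of $\Gamma$.
\end{prop}

In sections 3 to 6, {\em we assume the hypotheses of Theorem \ref{main}}. Fix an $n$-plane $\ell_0\subset\Omega(\Gamma)$ and a component $\Omega$ of $\Omega(\Gamma)$ lying over a compact component of $X(\Gamma)$. Let $G\subset\Gamma$ be the stabilizer of $\Omega$.

Choose a compact set $K\subset\Omega$ such that the sets $g\Int K$, $g\in G$, cover $\Omega$. Since $\Omega$ is connected, the finite set $S=\{g\in G: gK\cap K\neq\emptyset\}$ generates $G$. Let $|g|$ and $d(g,h)=|g^{-1}h|$ be the word length and the word metric for $S$. Thus $gK$ meets $hK$ exactly when $d(g,h)\leq1$. The set $K'=SK$ is a compact neighborhood of $K$, and its translates cover $\Omega$ with bounded multiplicity.

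\section{A lemma of Borsuk--Ulam type}
\begin{lem}\label{BU}
Suppose that $2^k$ does not divide $2m$. Let $Z\subset\R^{2k}$ be a bounded open set containing $0$, and put
\[ Y=\{(y,y')\in\pd Z\times\pd Z: 0\in[y,y']\}. \]
Then there is no continuous map $J:Y\to M_{2m}(\C)$ with $J^2=I$ and $J(y',y)=-J(y,y')$.
\end{lem}
\pf Suppose that $J$ exists. Choose a continuous function $\phi_0(v,t)$ on $S^{2k-1}\times\R$ which vanishes exactly when $e^tv\in\pd Z$, and which equals $t$ for large $|t|$. The signed distance to $\pd Z$, multiplied by a suitable positive function, will do.

Write points of $S^{2k}\subset\R^{2k}\times\R$ as $p=(w,u)$, and put $v=w/\|w\|$. Take a continuous even function $\psi(u)$ which is $1$ for $|u|\leq1/2$ and $0$ near $u=\pm1$. Set
\[ \phi(p,t)=\psi(u)\phi_0(v,t)+(1-\psi(u))t,\qquad
\Phi(p,t,t')=(p,\phi(p,t),\phi(-p,t')). \]
The map $\Phi$ commutes with the involution $(p,t,t')\mapsto(-p,t',t)$ of $S^{2k}\times\R^2$. The quotient by this involution is a real vector bundle $W$ of rank two over $B=\R\P^{2k}$. The induced map $\Phi:W\to W$ preserves the fibers, and the linear homotopy from it to the identity is proper.

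Let $\Sigma\subset W$ be the inverse image of the zero section under $\Phi$. It is compact. On its double cover, define
\[ T(p,t,t')=\max\{0,\tfrac12-|u|\}\,J(e^tv,-e^{t'}v)+\sqrt{-1}\,uI. \]
This makes sense, because $(e^tv,-e^{t'}v)\in Y$ when $|u|\leq1/2$. The matrix $T$ is invertible, as $J$ has real non-zero eigenvalues, and it changes sign under the involution. Let $\xi$ be the complexified tautological line bundle on $B$. Then $T$ is an isomorphism between $\C^{2m}$ and $\C^{2m}\otimes\xi$ over $\Sigma$, and it extends to a neighborhood of $\Sigma$. So the pull-back of $\alpha=2m(\xi-1)\in K(B)$ vanishes near $\Sigma$.

Let $\tau$ be the Thom class of $W\oplus W=W\otimes\C$ in compactly supported $K$-theory. By the proper homotopy, $\tau=(\Phi\oplus\mathrm{id})^*\tau$. The right hand side can be represented with support in any neighborhood of $\Sigma\times\{0\}$. Hence $\alpha\tau=0$, and $\alpha=0$ by the Thom isomorphism. But $\xi-1$ has order $2^k$ in $K(\R\P^{2k})$ by Adams \cite[Theorem 7.3]{Ad}. This is a contradiction. \qed

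\begin{lem}\label{near}
There is $R\geq1$ with the following property. Let $A$ be a complex affine subspace of $V$ of dimension at least $j$, with $0\notin A$. Let $Z\subset A$ be bounded and open, with $\pd Z\subset\Omega$, and let $x\in Z$. Then there are $y,y'\in\pd Z$ such that $x\in[y,y']$, and such that $d(g,g')\leq R$ whenever $y\in gK$ and $y'\in g'K$.
\end{lem}
\pf Take a continuous function $\chi:\Omega\to[0,1]$ which equals $1$ on $K$ and is supported in $K'$. The positive Hermitian form
\[ H_y(z)=\sum_{g\in G}\chi(g^{-1}y)\|g^{-1}z\|^2 \]
depends continuously on $y\in\Omega$, and $H_y(z)\asymp\|g^{-1}z\|^2$ for $y\in gK$. Therefore, for $y\in gK$ and $y'\in g'K$, the $i$-th eigenvalue of $H_{y'}$ relative to $H_y$ is comparable to $\sigma_i(g'^{-1}g)^2$.

By Proposition \ref{kato} we can choose $R$ so that the $m$-th and $(m+1)$-st eigenvalues are distinct whenever $d(g,g')>R$. In that case, let $J(y,y')$ be $1$ on the eigenspaces of the $m$ largest eigenvalues, and $-1$ on the others. Exchanging $y$ and $y'$ keeps the eigenspaces and inverts the eigenvalues, so it changes the sign of $J$.

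If the lemma failed for $Z$ and $x$, then $J$ would be defined and continuous on all pairs $y,y'\in\pd Z$ with $x\in[y,y']$. This contradicts Lemma \ref{BU} with $k=\dim A\geq j$. \qed

Since $\ell_0\subset\Omega(\Gamma)$, only finitely many translates of $\ell_0$ meet a given compact subset of $\Omega(\Gamma)$. Hence we can fix $0<\ep<1$ and $i_0\geq3$ such that
\begin{equation}\label{far}
\theta(y,g\ell_0)\geq\ep\quad\mbox{for } y\in\bigcup_{|h|\leq R}hK,\ \ |g|\geq i_0 .
\end{equation}

Let $a\in G$ and $\ell=a\ell_0$. By a {\em slice parallel to $\ell$} we mean an affine subspace $A=x+U$, where $x\notin\ell$ and $U\subset\ell$ is a complex subspace. For $g\in G$ put
\[ E_g=\{y\in A:\theta(g^{-1}y,g^{-1}\ell)\geq\ep\}. \]
The number $\delta_g=\dist(g^{-1}y,g^{-1}\ell)$ is the same for all $y\in A$. Thus
\[ E_g=\{y\in A:\|g^{-1}y\|\leq\delta_g/\ep\} \]
is convex.

\begin{prop}\label{cover}
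Let $A$ be a slice parallel to $a\ell_0$, with $\dim A\geq j$. Let $T\subset G$ consist of elements $g$ with $d(g,a)\geq i_0$, and let $Z\subset A$ be a bounded open set with $\pd Z\subset TK$. Then
\[ Z\subset\bigcup_{g\in T}E_g,\qquad \vol Z\leq C\sum_{g\in T}\vol(A\cap gK'). \]
\end{prop}
\pf Given $x\in Z$, take $y,y'$ from Lemma \ref{near}, and $g\in T$ with $y\in gK$. By (\ref{far}), both $y$ and $y'$ lie in $E_g$. Hence $x\in E_g$ by convexity.

Now measure lengths in $A$ by the norm $\|g^{-1}\cdot\|/\delta_g$. Then $E_g$ has diameter at most $2/\ep$. On the other hand $\|g^{-1}y\|\geq\delta_g$, and $K'$ is a neighborhood of $K$. So $A\cap gK'$ contains a ball of radius $c$ about $y$. Ratios of volumes do not depend on the norm. Thus $\vol E_g\leq C\vol(A\cap gK')$ for every $g$ used above. \qed

\section{The size of the limit set}
\begin{lem}\label{large}
The $n$-plane $\ell_0$ is contained in $\Omega$.
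\end{lem}
\pf Otherwise $\ell_0$ lies in another component of $\Omega(\Gamma)$, and it misses the closure of $\Omega$. Take $x\in\Int K$ and $A=x+\ell_0$. Then $A\cap\Omega$ is bounded. Put $Z=A\cap\bigcup_{|g|\leq i}g\Int K$.

A point of $\pd Z$ lies in some $gK$ with $|g|\leq i$, and also in some $h\Int K$ with $|h|>i$. Hence $\pd Z\subset\bigcup_{|g|=i}gK$. By Proposition \ref{cover}, for every $i\geq i_0$ there is $g_i$ with $|g_i|=i$ and $\theta(g_i^{-1}x,g_i^{-1}\ell_0)\geq\ep$. But $x$ and $\ell_0$ lie in $\Omega(\Gamma)$. So, along a subsequence, $g_i^{-1}x$ and $g_i^{-1}\ell_0$ converge to the same limit $n$-plane by Proposition \ref{kato}. This is absurd. \qed

The results of section 3 hold for any choice of $K$. From now on we choose $K$ so that $\ell_0\subset\Int K$.

\begin{prop}\label{decay}
Let $A$ be a slice parallel to $\ell_0$ with $\dim A\geq j$ and $\dist(A,\ell_0)=1$. Put $Z_i=A\setminus\bigcup_{|g|\leq i}gK$. Then $\vol Z_i\leq Ce^{-ci}$, with constants independent of $A$.
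\end{prop}
\pf The sets $Z_i$ are open and decreasing. Since $K$ is a neighborhood of $\ell_0$, we have $\|y\|\leq C$ on $Z_0$. As in the last proof, $\pd Z_i\subset\bigcup_{|g|=i}gK$. For $|g|=i\geq3$, the set $A\cap gK'$ is contained in $Z_{i-3}\setminus Z_{i+1}$. By Proposition \ref{cover} and bounded multiplicity,
\[ \vol Z_{i+1}\leq\vol Z_i\leq C(\vol Z_{i-3}-\vol Z_{i+1})\quad(i\geq i_0). \]
Thus $\vol Z_{i+1}\leq\frac{C}{C+1}\vol Z_{i-3}$, and the proposition follows. \qed

\noindent{\bf Proof of Theorem \ref{main} (1)}\ \
Apply Proposition \ref{decay} to the slices $v+\ell_0$, where $v$ is a unit vector orthogonal to $\ell_0$. By Fubini's theorem, the set $\P\setminus\bigcup_{|g|\leq i}gK$ has Fubini--Study volume at most $Ce^{-ci}$. Hence $\Omega$ is dense. It follows that $\Omega=\Omega(\Gamma)$ and $G=\Gamma$.

The generators are Lipschitz maps of $\P$ preserving $\Lambda(\Gamma)$. So $gK$ is at distance at least $ce^{-C|g|}$ from $\Lambda(\Gamma)$. Therefore the $t$-neighborhood of $\Lambda(\Gamma)$ has volume at most $Ct^\beta$ for some $\beta>0$. The upper box dimension is then at most $4n+2-\beta$. \qed

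\noindent{\bf Proof of Theorem \ref{main} (2)}\ \
We have seen that $\Gamma=G$ is finitely generated. Let $|g|\geq3$, and write $\sigma_i=\sigma_i(g)$.

There is a subspace of dimension $m+1$ on which $\|gz\|\leq\sigma_m\|z\|$, and it meets $\ell_0$. So there is a non-zero $x\in g\ell_0$ with $\|x\|\leq\sigma_m\|g^{-1}x\|$. Since $g\ell_0$ misses $\ell_0$, we can normalize $\dist(x,\ell_0)=1$. Then $\|g^{-1}x\|\geq1/\sigma_m$.

Similarly, there is a subspace of dimension $m+j$ on which $\|g^{-1}u\|\leq\|u\|/\sigma_{m+j}$. Its intersection with $\ell_0$ contains a subspace $U$ of dimension $j$. Put $A=x+U$.

The set $A\cap gK'$ contains all points $x+u$, $u\in U$, with $\|g^{-1}u\|\leq c\|g^{-1}x\|$. Hence it contains a ball of radius $c\sigma_{m+j}/\sigma_m$. It is contained in $Z_{|g|-3}$. By Proposition \ref{decay},
\[ (\sigma_{m+j}/\sigma_m)^{2j}\leq Ce^{-c|g|}, \]
which is the required inequality. Since $\hs_1^2=\sigma_1\cdots\sigma_m/(\sigma_{m+1}\cdots\sigma_{2m})\geq\sigma_m/\sigma_{m+j}$, we also obtain
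\begin{equation}\label{qi}
c|g|-C\leq\log\hs_1(g)\leq C|g|.
\end{equation}
Thus $\Gamma$ is quasi-isometrically embedded. \qed

\section{Hyperbolicity}
Let $\omega$ be a unit Pl\"ucker vector of $\ell_0$. For $g,h\in\Gamma$ put
\[ M(g,h)=Q(\hat g\omega,\hat h\omega),\qquad F(g,h)=\log\hs_1(g^{-1}h). \]
By (\ref{qi}), $F$ is a left invariant pseudo-metric quasi-isometric to $d$. If $d(g,h)\geq2$, then $g\ell_0$ misses $h\ell_0$, so $M(g,h)\neq0$. We consider the cross ratio
\[ [g,g';h,h']=\frac{M(g,h)M(g',h')}{M(g,h')M(g',h)} . \]
It is left invariant, and independent of the representing matrices.

\begin{lem}\label{slow}
{\rm (i)} $|M(g,h)|\asymp\hs_1(g^{-1}h)$ for $d(g,h)\geq2$.

{\rm (ii)} If $d(g,g')$ and $d(h,h')$ stay bounded while $d(g,h)\to\infty$, then $[g,g';h,h']\to1$.
\end{lem}
\pf We may take $g=1$. By Proposition \ref{kato}, any sequence $h\to\infty$ has a subsequence along which, for all fixed $e,e'\in\Gamma$,
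\[ M(e,he')/\hs_1(h)\longrightarrow Q(\hat e\omega,\omega_+)\,Q(\omega_-,\hat e'\omega). \]
The limit is non-zero, because $e\ell_0$ and $e'\ell_0$ lie in $\Omega(\Gamma)$. It is the product of a function of $e$ and a function of $e'$. Both assertions follow. \qed

In the rest of this section, {\em we assume that $n$ is even}. Then $m$ is odd and $j=2$. Apply Theorem \ref{main} (2) to $g$ and to $g^{-1}$. By (\ref{sv}) we get
\begin{equation}\label{rank2}
\hs_3(g)/\hs_1(g)\leq Ce^{-c|g|}.
\end{equation}

\begin{lem}\label{additive}
There is $\kappa>2$ with the following property. For every $\eta>0$ and all sufficiently large integers $N$, if $d(g,g')\leq N$, $d(h,h')\leq N$ and $d(g,h)\geq\kappa N$, then
\[ \bigl|\log|[g,g';h,h']|\bigr|\leq\eta N. \]
\end{lem}
\pf We may take $g=1$. Join $g$ to $g'$ and $h$ to $h'$ by sequences $g_s$ and $h_t$, $0\leq s,t\leq N$, with steps of length at most one. Write $h_t=he_t$, so that
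\[ M(g_s,h_t)=Q(\hat g_s\omega,\hat h\hat e_t\omega). \]
Let $M_2(s,t)$ be the same expression with $\hat h$ replaced by the part of its singular value decomposition belonging to $\hs_1,\hs_2$. The error is at most $e^{CN}\hs_3(h)$, while $|M(g_s,h_t)|\geq e^{-CN}\hs_1(h)$ by Lemma \ref{slow} (i). By (\ref{rank2}) we can fix $\kappa$ so that $M_2(s,t)/M(g_s,h_t)\to1$ uniformly as $N\to\infty$.

The matrix $M_2$ has rank at most two and no zero entry. Hence there are points $z_s,w_t\in\P^1$, with $z_s\neq w_t$, such that its cross ratios are
\[ X(s,s';t,t')=\frac{(z_s-w_t)(z_{s'}-w_{t'})}{(z_s-w_{t'})(z_{s'}-w_t)} . \]
By Lemma \ref{slow}, for large $N$ they have the following properties, with a constant $C_1\geq1$.
\begin{enumerate}
\item[(a)] $C_1^{-1}\leq|X|\leq C_1$ if $|s-s'|\leq1$ or $|t-t'|\leq1$.
\item[(b)] For fixed $D$, $X\to1$ as $N\to\infty$, uniformly for $|s-s'|,|t-t'|\leq D$.
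\end{enumerate}

Suppose that the lemma fails for some $\eta$ and arbitrarily large $N$. Then $w_0\neq w_N$, and we can choose the coordinate so that $w_0=0$ and $w_N=\infty$. Thus $X(s,s';0,N)=z_s/z_{s'}$. Reversing the order of the $z_s$ if necessary, we can assume that $z_0=1$ and $|z_N|\geq e^{\eta N/2}$. Put $f(w)=|w-1|/|w-z_N|$. By (a),
\[ |z_{s+1}|\leq C_1|z_s|,\qquad f(w_{t+1})\leq C_1f(w_t). \]

Put $C_2=10C_1$, and fix $q>2C_2$ with $4C_2^2q/(q-C_2)^2\leq1/2$. Let $I$ be the largest integer with $q^{I+1}\leq|z_N|$. For $1\leq i\leq I$, let $s_i$ and $t_i$ be the first indices with $|z_{s_i}|\geq q^i$ and $|w_{t_i}|\geq q^i$. Then $|z_{s_i}|\leq C_1q^i$. Also
\[ f(w_{t_i})\leq C_1f(w_{t_i-1})\leq4C_1q^i/|z_N|\leq1/2 . \]
This gives $|w_{t_i}|-1\leq|w_{t_i}|/2+4C_1q^i$, and so $|w_{t_i}|\leq C_2q^i$. Therefore, for $1\leq i<I$,
\[ |X(s_i,s_{i+1};t_i,t_{i+1})|\leq\frac{4C_2^2q}{(q-C_2)^2}\leq\frac12 . \]
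The sequences $s_i$ and $t_i$ are non-decreasing. Hence for some $i$ both $s_{i+1}-s_i$ and $t_{i+1}-t_i$ are at most $2N/(I-1)$. This bound stays finite as $N\to\infty$, since $I$ grows linearly in $N$. We have a contradiction to (b). \qed

\begin{prop}\label{hyp}
If $n$ is even, then $\Gamma$ is word hyperbolic.
\end{prop}
\pf By Gromov's criterion (see \cite[Chapter 11]{DK}), it suffices to show that every asymptotic cone of $\Gamma$ is an $\R$-tree. A cone is a geodesic space, so we have to show that it contains no simple closed curve.

The limits of $d$ and $F$ are bi-Lipschitz equivalent metrics on the cone, which we denote by the same letters. Put
\[ \Xi(p,p';q,q')=F(p,q)+F(p',q')-F(p,q')-F(p',q). \]
By Lemmas \ref{slow} (i) and \ref{additive}, $\Xi=0$ whenever $d(p,q)>\kappa\max\{d(p,p'),d(q,q')\}$. Now $\Xi$ is additive under subdivision of either pair. Hence $\Xi=0$ whenever $p,p'$ and $q,q'$ are the ends of two disjoint arcs.

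Suppose that there is a simple closed curve, and let $p,p',q,q'$ be distinct points on it, in this cyclic order. Then $\Xi(p',q;q',p)=0$. Letting $p'$ tend to $p$, we get
\[ F(p,q')+F(p,q)=F(q,q'). \]
This holds for any three distinct points of the curve. Exchanging $p$ and $q$ and adding, we find $F(p,q)=0$, which is absurd. \qed

\section{The gap between the middle singular values}
In this section $n\geq2$ is arbitrary, and {\em we assume that $\Gamma$ is word hyperbolic}. Let
\[ (g|h)=\tfrac12(|g|+|h|-d(g,h)) \]
be the Gromov product. Fix $\delta>0$ with $(g|h)\geq\min\{(g|e),(e|h)\}-\delta$ for all $g,h,e$. For $a\in\Gamma$ put
\[ \Omega_a=\bigcup_{(g|a)\leq\delta}gK . \]

\begin{lem}\label{shadow}
If $|a|\geq i_0+\delta$, then $\vol\{y\in\Omega_a:\dist(y,a\ell_0)\leq1\}\leq C$, with $C$ independent of $a$.
\end{lem}
\pf Put $\ell=a\ell_0$. By homogeneity and Fubini's theorem, it suffices to bound $\vol(A\cap\Omega_a)$ uniformly for the slices $A=v+\ell$ with $\dist(v,\ell)=1$.

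Put $\mu(g)=\vol E_g$. This is a fixed constant times $\delta_g^{2m}/\Delta_g^2$, where $\Delta_g$ is the product of the singular values of $g^{-1}|_\ell$. Hence $\mu(1)$ is a constant, and
\begin{equation}\label{harnack}
\mu(ge)\leq C_3\,\mu(g)\quad(e\in S).
\end{equation}

Let $\Gamma_a=\{g: d(g,a)\geq i_0\}$. For $g\in\Gamma_a$, we have $A\cap gK'\subset E_g$ by (\ref{far}). Moreover $g\ell_0$ is complementary to $\ell$, so it meets $A$. Since $\ell_0\subset\Int K$, the comparison of balls in the proof of Proposition \ref{cover} gives
\[ \mu(g)\asymp\vol(A\cap g\Int K)\asymp\vol(A\cap gK')\quad(g\in\Gamma_a). \]
The set $A\cap\Gamma_aK$ misses the neighborhood $aK$ of $\ell$, so it is bounded. Therefore $\sum\mu(g)<\infty$.

For $T\subset\Gamma_a$, let $\pd T$ be the set of elements of $T$ which have a neighbor outside $T$. The boundary of $A\cap T\Int K$ lies in $(\pd T)K$ when $T$ is finite. So Proposition \ref{cover} gives
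\[ \sum_{g\in T}\mu(g)\leq C_4\sum_{g\in\pd T}\mu(g). \]
This extends to infinite $T$ by intersecting with large balls, as $\mu$ is summable. We apply it to the sets $\{f>t\}$ and integrate over $t>0$. For every bounded function $f\geq0$ supported in $\Gamma_a$, we obtain
\begin{equation}\label{hardy}
\sum f\mu\leq C_4\sum|\nabla f|\mu,\qquad |\nabla f|(g)=\max_{e\in S}|f(ge)-f(g)| .
\end{equation}
The constants $C_3,C_4$ do not depend on $a$ or $v$.

For a small fixed $\beta>0$, let $u(g)$ be the infimum of $\sum_ie^{-\beta(g_i|g_{i+1})}$ over the chains $g=g_0,\dots,g_k=a$, $k\geq1$. By the chain lemma used in the construction of visual metrics \cite[Chapter 7]{GH}, we have $u(g)\asymp e^{-\beta(g|a)}$. By the definition, $|\nabla u|(g)\leq e^{-\beta(|g|-1)}$. Let $\gamma$ be a geodesic $1=a_0,a_1,\dots,a_{|a|}=a$. Since $|g|-(g|a)\geq d(g,\gamma)-C$, we have
\[ |\nabla u|(g)\leq Ce^{-\beta d(g,\gamma)}u(g). \]

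Fix $p$ with $C_3e^{-\beta p}\leq1/2$. Put $f=u^p$ on $\Gamma_a$, and $f=0$ elsewhere. There is $D\geq i_0$, independent of $a$, such that $|\nabla f|\leq f/(2C_4)$ at all points whose distance from $\gamma$ exceeds $D$. These terms are absorbed by the left hand side of (\ref{hardy}). At the points within distance $D$ of $a_t$, we have $|\nabla f|\leq Ce^{-\beta pt}$, and $\mu\leq C\,C_3^t$ by (\ref{harnack}). Hence
\[ \sum f\mu\leq C\sum_{t\geq0}2^{-t}\leq C. \]
Finally, if $(g|a)\leq\delta$, then $d(g,a)\geq|a|-\delta\geq i_0$, and so $f(g)\geq c$. Thus $\vol(A\cap\Omega_a)\leq C$. \qed

\begin{prop}\label{ano}
If $n\geq2$ and $\Gamma$ is word hyperbolic, then $(\ref{anosov})$ holds.
\end{prop}
\pf Let $|a|,|b|\geq i_0+\delta$ and $(a|b)=0$. Every $g$ satisfies $(g|a)\leq\delta$ or $(g|b)\leq\delta$. So $\Omega(\Gamma)=\Omega_a\cup\Omega_b$. Since $\Lambda(\Gamma)$ has measure zero, Lemma \ref{shadow} shows that the set
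\[ P=\{y\in V:\dist(y,a\ell_0)\leq1,\ \dist(y,b\ell_0)\leq1\} \]
has volume at most $C$.

Now $P$ is the inverse image of a product of unit balls under the map $V\to V/a\ell_0\oplus V/b\ell_0$. The modulus of the determinant of this map is the product of the sines of the principal angles between the two $n$-planes, that is,
\[ \Delta=\frac{|M(a,b)|}{\|\hat a\omega\|\,\|\hat b\omega\|}. \]
Thus $\vol P$ is a constant times $\Delta^{-2}$, and we get $\Delta\geq c$. Lemma \ref{slow} (i) holds for all $n\geq 2$, and gives $\|\hat a\omega\|\geq|M(1,a)|\geq c\hs_1(a)$, and likewise for $b$. It follows that
\[ \hs_1(a^{-1}b)\geq|M(a,b)|\geq c\,\hs_1(a)\hs_1(b). \]
On the other hand, $\hs_1\hs_2$ is the operator norm on $\Lambda^2(\Lambda^mV)$. It is submultiplicative and unchanged by inversion. As $r=\hs_1\hs_2/\hs_1^2$, we obtain $r(a^{-1}b)\leq C_5\,r(a)r(b)$. In other words,
\[ r(gh)\leq C_5\,r(g)r(h)\quad\mbox{if }|gh|=|g|+|h|\mbox{ and }|g|,|h|\geq i_0+\delta . \]

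By Proposition \ref{kato}, choose an integer $N\geq i_0+\delta$ such that $C_5r(g)\leq1/2$ for $|g|\geq N$. Cut a geodesic word for such a $g$ into pieces with lengths between $N$ and $2N$. Then $C_5r(g)\leq2^{-|g|/2N}$. \qed

Propositions \ref{hyp} and \ref{ano} prove Theorem \ref{main} (3).

\begin{rem}\label{odd}\rm
The parity of $n$ was used only to obtain (\ref{rank2}). For odd $n\geq3$, therefore, (\ref{anosov}) holds as soon as $\sigma_{m+2}/\sigma_m$ decays exponentially. Theorem \ref{main} (2) gives this decay only for $\sigma_{m+j}/\sigma_m$, with $j\geq3$. The missing step is Lemma \ref{additive} when the approximating matrix has rank greater than two.
\end{rem}

\section{Examples}
\subsection{Groups acting on $\P^3$}
Regard $\C^4$ as a quaternionic plane, and let $\P^3\to S^4$ be the twistor fibration. A discrete subgroup of the conformal group $\mathrm{SO}_0(5,1)$ acts on $\P^3$. Its limit lines are the fibers over its limit set in $S^4$.

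For a cocompact lattice of $\mathrm{SO}_0(4,1)$, the limit set in $S^4$ is a round $3$-sphere. The group is of type $\ELL$, and $X(\Gamma)$ has two components, both compact. So Theorem \ref{main} (1) fails for $n=1$.

For a lattice $\Z^4$ of translations of $\R^4\subset S^4$, the set $\Omega(\Gamma)$ is the complement of one line. The quotient is the twistor space of a flat torus, a Blanchard manifold, and it is compact. The group is unipotent, so it is not quasi-isometrically embedded, and it is not hyperbolic. Thus these conclusions of the theorem also fail for $n=1$.

\subsection{Classical Kleinian groups acting on $\P^{2n+1}$}
Let $\Gamma\subset\mathrm{PSL}_2(\C)$ be a Kleinian group with non-empty set of discontinuity, acting on the first factor of $V=\C^2\otimes\C^m$. Its limit $n$-planes are $p\otimes\C^m$, where $p$ runs over the classical limit set. So it is of type $\ELL$. Here $\sigma_{m+j}=\sigma_{m+1}$ for $j\leq m$.

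For every $n\geq2$, Theorem \ref{main} (2) and the cocompactness theorem of \cite{GW,KLP1} now show that $X(\Gamma)$ has a compact component if and only if $\Gamma$ is convex cocompact. For instance, a singly degenerate closed surface group has a compact quotient on $\P^1$, but $X(\Gamma)$ has no compact component for any $n\geq2$.

\subsection{On the hypothesis of type $\ELL$}\label{gap}
In \cite{Ka}, type $\ELL$ is obtained for the covering group from Proposition 5.1. That proposition asserts it for every torsion free group acting properly discontinuously on a large domain. Its proof produces a neighborhood of an $n$-plane with pairwise disjoint translates. This is a weaker property, as the following example shows.

Let $g=\mathrm{diag}(2,1,1,1/2)$, and let $\Omega$ be the complement in $\P^3$ of
\[ \{z_0=0,\ |z_1|\leq|z_2|\}\cup\{z_3=0,\ |z_2|\leq|z_1|\}. \]
This is an invariant domain which contains the line $z_0=z_2$, $z_1=z_3$. Suppose that $x_\nu\to x\in\Omega$ and $g^{k_\nu}x_\nu\to y$, with $k_\nu\to+\infty$. Then either $y=[1:0:0:0]$, or $x_0=0$ and $y=[\,*:x_1:x_2:0]$. In both cases $y\notin\Omega$. Hence $\langle g\rangle$ acts properly discontinuously on $\Omega$. But $r(g^k)=1$ for all $k$, so the group is not of type $\ELL$.

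The quotient here is not compact, so the example does not contradict \cite[Theorem 5.5]{Ka}. It shows that compactness has to enter the proof that the group is of type $\ELL$. We have no independent proof of this point.

\end{document}
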